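\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}

\begin{document}

\title[Orthogonal Covers by Long Cycles and Hamiltonian Paths]{Orthogonal Covers of Complete Graphs by Long Cycles, with Application to Hamiltonian Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cycle-joining operation of Chee {\em et al.} (2012) is adapted to orthogonal covers of complete graphs. For every sufficiently large $n$, the complete digraph of order $n$ is shown to split into $n$ directed cycles of length $n-1$, any two of which contain exactly one pair of opposite arcs. This settles a problem of Hering and Rosenfeld (1979) for all but finitely many orders. As an application, orthogonal double covers of $K_n$ by hamiltonian paths are obtained for all sufficiently large $n$.
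\end{abstract}

\maketitle

\section{Introduction}

An {\em orthogonal double cover} (ODC) of $K_n$ is a family of $n$ spanning subgraphs, called {\em pages}, such that every edge lies in exactly two pages and every two pages share exactly one edge. These covers arise in database theory and in statistical design; see the survey \cite{Survey}. Every page has $n-1$ edges, and the basic question is whether all pages can be copies of a given graph with $n$ vertices and $n-1$ edges. Two cases of this question have been studied for over forty years.

\begin{enumerate}[(i)]
\item The page is a cycle of length $n-1$ together with an isolated vertex. In 1979, Hering and Rosenfeld \cite{HR} asked for which $n$ such a cover exists in directed form: the pages are to be directed cycles that partition the arcs of the complete digraph. Alspach, Heinrich, and Rosenfeld \cite{AHR} gave a solution for every prime power $n\geq 4$. Further small orders have been settled by computer (see \cite{Survey}).
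\item The page is a hamiltonian path. Such covers, studied by Heinrich and Nonay \cite{HeN}, are conjectured to exist for all $n\neq 4$. They are known for small orders and for certain infinite families of orders \cite{HoN,Leck,HLL}. Gronau, Mullin, and Rosa \cite{GMR} extended the conjecture to all trees other than the path on four vertices. When $n$ is a large power of two, this extension is known in an asymptotic form \cite{MPS}, and exactly for many trees of bounded degree \cite{MP}.
\end{enumerate}

To our knowledge, neither problem has been solved for all large $n$, even in undirected form. The difficulty lies in making the pages connected. A self-orthogonal Latin square gives a cover whose pages are disjoint unions of cycles, and such squares exist for all $n\notin\{2,3,6\}$ \cite{BCH}. Granville, Gronau, and Mullin \cite{GGM} showed that the cycles can all be given any fixed length $k\geq3$, for large $n\equiv1\pmod k$. However, the usual recursion, which places small covers on the blocks of a pairwise balanced design, leaves many short cycles in every page.

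Chee {\em et al.} \cite{CLTZ} met a similar obstacle when ordering the blocks of a covering cyclically. They observed that two disjoint cycles having edges of the same color can be joined by exchanging the ends of those edges \cite[Proposition 4.1]{CLTZ}. It then suffices to build a design whose cycles share enough colors, and to join the cycles afterwards. In an orthogonal cover, the pages play the role of colors, but the exchange cannot be made directly, because the two new edges already belong to other pages.

In this paper, a configuration called a {\em switch} is constructed, which carries out the exchange in one page without affecting the cycle structure of any other. We then build covers in which every cycle passes through a switch. It follows that {\em the covers in both {\rm (i)} and {\rm (ii)} exist for all sufficiently large $n$, in directed form} (Corollary \ref{hering} and Theorem \ref{paths}). ODCs by a wider class of graphs are obtained in Theorem \ref{bare}. The lower bound on $n$ is not explicit, and nothing is claimed for small orders.

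Several other ingredients come from earlier work. K\"uhn and Osthus \cite{KO} used switches set aside in advance to turn factors into hamiltonian cycles. Completing a packing of spanning cycles by means of Keevash's design theorem is the strategy of \cite{KS,FL,LPS}. Proposition \ref{fractional} is a form of the regularity boosting of \cite{GKLO}, and the random levels in Proposition \ref{acyclic} are a familiar device from work on linear arboricity, such as \cite{FFJ}.

\section{Definitions and Known Results}

We write $[g]=\{1,\ldots,g\}$, and $a=b\pm c$ for $|a-b|\leq c$. Constants implied by $O(\cdot)$ are absolute, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed. In a digraph, paths and cycles are directed.

Let $V$ be a set of $n$ {\em points}, and let $I$ be a disjoint set of $n$ {\em pages}. The members of $V\cup I$ are called {\em elements}. An {\em orthogonal directed cover} assigns each arc of the complete digraph on $V$ to a page so that, for any distinct pages $i$ and $j$, exactly one arc of page $i$ has its reverse in page $j$. Ignoring directions gives an ODC. If every page is a single cycle of length $n-1$, the cover is a {\em Hering configuration of type $n-1$}.

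A {\em slot} is an object of one of the following four {\em kinds}:
\begin{enumerate}[(i)]
\item an {\em edge} $\{x,y\}$, where $x,y\in V$ are distinct;
\item a {\em page pair} $\{i,j\}$, where $i,j\in I$ are distinct;
\item an {\em exit} $(x,i)\in V\times I$;
\item an {\em entry} $(i,y)\in I\times V$.
\end{enumerate}
A slot {\em joins} its two elements, and the unordered pair of these elements is its {\em support}. Each element lies in slots of exactly three kinds. For distinct points $x,y$ and distinct pages $i,j$, the {\em block} $[x,y;i,j]=[y,x;j,i]$ is the set of six slots
\[
\{x,y\},\quad \{i,j\},\quad (x,i),\quad (i,y),\quad (y,j),\quad (j,x).
\]
This block puts the arc $x\to y$ in page $i$ and the arc $y\to x$ in page $j$. Two distinct slots lie in $O(n)$ common blocks.

A {\em packing} is a set of pairwise disjoint blocks. It is a {\em decomposition} of the union of its blocks. Each page of a packing is a digraph with all indegrees and outdegrees at most one. A packing that uses every edge and every page pair is an orthogonal directed cover.

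Let $\Gamma$ be a set of slots.
\begin{enumerate}[(i)]
\item $\Gamma$ is {\em $\theta$-sparse} if every element lies in at most $\theta n$ of its slots.
\item $\Gamma$ is {\em $\beta$-balanced} if, at every element, the numbers of its slots of the three kinds differ by at most $\beta n$. It is {\em balanced} if it is $0$-balanced. The union of a packing is balanced.
\item $\Gamma$ is {\em $(p,c,h)$-typical} if the following holds for each $W\in\{V,I\}$ and $r\in[h]$. Take distinct elements $z_1,\ldots,z_r$, and for each $z_t$ take a kind $\kappa_t$ of slot that can join $z_t$ to $W$. Then $(1\pm c)p^rn$ elements of $W$ are joined to every $z_t$ by a slot of $\Gamma$ of kind $\kappa_t$.
\end{enumerate}

Besides Chernoff's bound, three known results are used.

\begin{theorem}[Keevash \cite{Keevash}]
\label{keevash}
For every $p\in(0,1/2)$, there exist $c\in(0,1)$ and an integer $h\geq3$ such that, for all sufficiently large $n$, every balanced $(p,c,h)$-typical set of slots has a decomposition.
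\end{theorem}

This is a special case of \cite[Theorem 7.4]{Keevash}, in the form for typical partite digraphs stated by Lang, Piga, and Sanhueza-Matamala \cite[Theorem 3.1]{LPS}. The host has parts $V$ and $I$. Its undirected edges are the edges and page pairs of $\Gamma$, and its arcs are the exits and entries of $\Gamma$. The tile is the $4$-cycle $x\to i\to y\to j\to x$ with two undirected diagonals.

Balance implies the three divisibility conditions of that theorem. Each vertex of the tile meets one slot of each of its three kinds, which gives the condition at single elements. Summing over $V$ and over $I$ shows that the numbers of edges, page pairs, exits, and entries are $N$, $N$, $2N$, and $2N$ for some integer $N$, which gives the global condition. The condition at pairs holds because the tile has an undirected edge in each part and single arcs in both directions between the parts.

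The next result is quoted in the weighted form of \cite[Corollary 3.6]{JKS}.

\begin{theorem}[Ehard, Glock, and Joos \cite{EGJ}]
\label{nibble}
Fix $k\geq2$ and $\delta\in(0,1)$, put $\xi=\delta/(200(k+1)^2)$, and let $D$ be sufficiently large. Let $H$ be a $k$-uniform hypergraph with edge weights $\omega$ in $[1/D,1]$, of total at most $\exp(D^{\xi^2})$. Suppose that the edges containing any one vertex have total weight at most $1$, and that those containing any two vertices have total weight at most $D^{-\delta}$. Let $\calE$ be a family of at most $\exp(D^{\xi^2})$ sets of edges, each of weight at least $D^\delta$. Then $H$ has a matching $M$ with $|M\cap E|=(1\pm D^{-\xi})\,\omega(E)$ for all $E\in\calE$.
\end{theorem}

\begin{theorem}[McDiarmid \cite{McD}]
\label{mcd}
Let $Z$ be a function of independent random variables, such that changing the variable indexed by $\sigma$ changes $Z$ by at most $c_\sigma$. Then $Z$ differs from its mean by $\lambda>0$ or more with probability at most $2\exp(-2\lambda^2/\sum_\sigma c_\sigma^2)$.
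\end{theorem}

\section{Switches}

\begin{example}
Let $q\geq5$ be prime, and index both points and pages by $\bbZ_q$. The blocks $[x,y;2x-y,2y-x]$ form an orthogonal directed cover. For $q=5$, page $0$ is the cycle $(1,2,4,3)$, and the cover is a Hering configuration of type $4$. For $q=7$, page $0$ consists of the two cycles $(1,2,4)$ and $(3,6,5)$.
\end{example}

If arcs $a\to a'$ and $b\to b'$ lie on different cycles of a page, then replacing them by $a\to b'$ and $b\to a'$ joins the two cycles. The next definition describes this exchange with paths in place of arcs.

\begin{definition}[Switch]
A {\em switch} with {\em target} page $i$ consists of two packings $S^0$ and $S^1$ with the same union, called its {\em states}, and four points $a,a',b,b'$, such that:
\begin{enumerate}[(i)]
\item no page of $S^0$ or $S^1$ contains a cycle;
\item page $i$ has maximal paths from $a$ to $a'$ and from $b$ to $b'$ in $S^0$, and maximal paths from $a$ to $b'$ and from $b$ to $a'$ in $S^1$;
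\item the other maximal paths of $S^0$ correspond bijectively to the other maximal paths of $S^1$, with corresponding paths having the same page, first point, and last point.
\end{enumerate}
Only paths with at least one arc are counted here.
\end{definition}

\begin{definition}[Link]
A {\em link} from $y$ to $x$ in page $i$, where $x\neq y$, is a pair of blocks $[y,z;i,j]$ and $[z,x;i,j']$, in which $z$ is a further point and $j,j'$ are two further pages. It puts the path $y\to z\to x$ in page $i$, and one arc in each of pages $j$ and $j'$.
\end{definition}

Every slot of a link contains $z$, $j$, or $j'$, except for the exit $(y,i)$ and the entry $(i,x)$. So a link with new elements $z,j,j'$ can be added to any packing that leaves these two slots unused.

\begin{proposition}
\label{switch}
There exists a switch on $164$ elements.
\end{proposition}

\begin{proof}
Take eight pages $0,1,\ldots,7$, and put
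\[
I_A=\{0,1,2,3,4\},\qquad I_B=\{1,2,5,6,7\},\qquad I_C=\{3,4,5,6,7\}.
\]
Page $0$ lies in one of these sets and is the target. Each of the other seven pages lies in exactly two of them.

For each $t\in\{A,B,C\}$, fix a bijection $\lambda_t:I_t\to\bbZ_5$. Take new sets $X_t,Y_t$ of five points each, and a new set $J_t$ of five pages, each indexed by $\bbZ_5$. In state $s\in\{0,1\}$, {\em table $t$} consists of the $25$ blocks $[x,y;i,j]$ with $x\in X_t$, $y\in Y_t$, $i\in I_t$, $j\in J_t$, and
\[
y=2^sx+\lambda_t(i),\qquad j=x+y.
\]
Since $2^s\notin\{0,-1\}$ in $\bbZ_5$, any two of $x,y,i,j$ determine the other two. Hence each table is a packing, and its union is the same in both states. Different tables use different slots. A page $j\in J_t$ has the same five arcs in both states, namely the arcs $y\to x$ with $x+y=j$.

Now fix a page $i\in I_t$. For $x\in\bbZ_5$, let $x_t$ be the point $x$ of $X_t$, and let $x'_t$ be the point $x+\lambda_t(i)$ of $Y_t$. Table $t$ gives page $i$ the arcs $x_t\to x'_t$ in state $0$, and the arcs $x_t\to(2x)'_t$ in state $1$. We add the following links, the same in both states, each with its own three new elements.

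Let $i\neq0$ lie in $I_t$ and $I_u$, where $t$ precedes $u$. For every $x\in\bbZ_5$, add a link from $x'_t$ to $(x^3)_u$ in page $i$; note that cubing permutes $\bbZ_5$. Omitting the midpoints of links, page $i$ consists of the five paths
\begin{align*}
&x_t\to x'_t\to(x^3)_u\to(x^3)'_u &&\text{in state $0$,}\\
&x_t\to(2x)'_t\to(8x^3)_u\to(16x^3)'_u &&\text{in state $1$.}
\end{align*}
As $16=1$ in $\bbZ_5$, the ends are the same in both states.

In page $0$, add links from $1'$ to $4$ and from $2'$ to $3$, where the subscript $A$ is dropped. Besides the arc $0\to0'$, page $0$ consists of
\begin{align*}
&1\to1'\to4\to4' &&\text{and}\quad 2\to2'\to3\to3' &&\text{in state $0$,}\\
&1\to2'\to3\to1'\to4\to3' &&\text{and}\quad 2\to4' &&\text{in state $1$.}
\end{align*}
Each new page of a link has one arc, the same in both states. We therefore have a switch with $(a,a',b,b')=(1,4',2,3')$. It has $37$ links, and so $30+37$ points and $8+15+74$ pages.
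\end{proof}

Below, a page is sometimes supplemented by a set $M_i$ of arcs that belong to no block. We call page $i$ together with $M_i$ the {\em extended page} $i$.

\begin{proposition}[Joining Cycles]
\label{join}
Let $\calD$ be a packing whose extended pages are disjoint unions of cycles. Suppose that $\calD$ contains state $0$ of each member of a family of switches, no two of which share a slot. Suppose also that, for every page $i$, the switches with target $i$, having points $a_t,a'_t,b_t,b'_t$ for $t\in[m_i]$ with $m_i\geq1$, satisfy the following:
\begin{enumerate}[{\rm (i)}]
\item all the points $a_t$ lie on one cycle of extended page $i$;
\item every cycle of extended page $i$ contains some $b_t$.
\end{enumerate}
Then there is a packing with the same union as $\calD$ in which every extended page is a single cycle.
\end{proposition}

\begin{proof}
Call a point $x$ {\em inner} in page $i$ if $(x,i)$ and $(i,x)$ belong to the same switch. This does not depend on the states of the switches. An inner point is an interior point of a maximal path of its switch, and the ends of that path are not inner. So every cycle has a point that is not inner, and suppressing the inner points does not change the number of cycles in any extended page.

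After suppression, every maximal path of a switch is a single arc. Changing a switch from state $0$ to state $1$ now replaces $a\to a'$ and $b\to b'$ by $a\to b'$ and $b\to a'$ in the target page, and changes nothing else in any page.

For each page $i$, go through $t=1,\ldots,m_i$, and change the state of switch $t$ if $b_t$ is not on the cycle containing $a_t$. Each change joins two cycles, and no cycle is ever split. At the end, (i) shows that all the points $b_t$ lie on one cycle, and (ii) shows that there is no other cycle.
\end{proof}

\section{Decompositions with One Cycle in Each Page}

Two preparatory constructions are given first. One places switches and links, and the other uses up most of the remaining slots without closing any cycle.

\subsection{Placing Small Configurations}

A {\em pattern} is a graph in which each vertex is marked as a point or as a page. The vertices of some independent set, called {\em roots}, are specified elements of $V\cup I$. To {\em place} a pattern is to replace its other vertices by elements of the marked types, so that all its vertices are distinct.

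\begin{proposition}
\label{place}
For every $k$, there exist $\theta_k>0$ and $C_k$ such that the following holds for $0<\theta\leq\theta_k$ and all sufficiently large $n$. Let $F$ be a graph on $V\cup I$ of maximum degree at most $\theta n$. Suppose that at most $\theta n^2$ patterns are given, each with at most $k$ vertices, and that every element is a root of at most $\theta n$ of them. Then the patterns can be placed so that they are edge-disjoint from $F$ and from each other, and their union has maximum degree at most $C_k\theta n$.
\end{proposition}

\begin{proof}
Place the patterns one at a time. An element that has served as a nonroot in at least $4k\theta n$ patterns is {\em busy}, and is not used as a nonroot again. At most $n/4$ elements are ever busy. Every element lies in at most $(4k+2)\theta n$ patterns, so the degree bound holds with $C_k=k(4k+2)$.

When choosing a nonroot, avoid the busy elements, the elements already in the current pattern, and the neighbors of the latter in $F$ and in earlier patterns. This excludes at most $n/4+k+k(C_k+1)\theta n$ elements, which is less than $n$ if $\theta_k$ is small enough.
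\end{proof}

\subsection{Large Packings without Cycles}

When blocks carry weights, the {\em load} of a slot is the total weight of the blocks containing it. Complements are taken in the set of all slots.

\begin{proposition}
\label{fractional}
There exist absolute constants $\gamma\in(0,1/10)$ and $C\geq1$ such that the following holds for $0<\beta\leq\gamma$ and all sufficiently large $n$. If $\Gamma$ is $\beta$-balanced and has $\gamma$-sparse complement, then the blocks contained in $\Gamma$ can be given weights in $[1/(2n^2),2/n^2]$ so that every slot of $\Gamma$ has load $1\pm C\beta$.
\end{proposition}

\begin{proof}
Let $e$ be a real function on the set of all slots, and let $\|e\|$ be its largest absolute value. Call $e$ {\em $\beta$-balanced} if, at every element, its sums over the three kinds of slots differ by at most $\beta n$. For such a function, let $n\,d(z)$ be the sum of $e$ over the edges at $z$ if $z$ is a point, and over the page pairs at $z$ if $z$ is a page. Let $\mu$ be the average of $d$ over $V$. Summing $e$ over all exits in two ways shows that the average of $d$ over $I$ is $\mu\pm2\beta$. For a block $B=[x,y;i,j]$, define
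\[
\hat e(B)=\frac1{n^2}\Big(\sum_{s\in B}e(s)-2\big(d(x)+d(y)+d(i)+d(j)\big)+3\mu\Big).
\]
Then $|\hat e(B)|\leq17\|e\|/n^2$.

Let $s$ be a slot joining $z_1$ and $z_2$. The blocks containing $s$ are obtained by choosing the other two elements freely, apart from $O(n)$ choices in which elements coincide. In each such block, two further slots contain $z_1$, two further slots contain $z_2$, and one slot contains neither. Hence, up to an error of $O(\beta+\|e\|/n)$,
\begin{equation}
\label{inverse}
\sum_{B\ni s}\hat e(B)=e(s)+2d(z_1)+2d(z_2)+\mu-2\big(d(z_1)+d(z_2)+2\mu\big)+3\mu=e(s).
\end{equation}

All weights below are zero on blocks not contained in $\Gamma$. Let $w_0=1/n^2$ on the blocks contained in $\Gamma$. Given $w_k$, let $e_k$ be the indicator function of $\Gamma$ minus the load under $w_k$, and put $w_{k+1}=w_k+\hat e_k$ on the blocks contained in $\Gamma$. Each $e_k$ vanishes outside $\Gamma$. It is $\beta$-balanced, because $\Gamma$ is $\beta$-balanced and every block is balanced.

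A slot of $\Gamma$ lies in $O(\gamma n^2)$ blocks that are not contained in $\Gamma$. Therefore $\|e_0\|=O(\gamma)$, and \eqref{inverse} gives
\[
\|e_{k+1}\|=O(\gamma\|e_k\|+\beta).
\]
The implied constants do not depend on $\gamma$, so for small $\gamma$ we have $\|e_{k+1}\|\leq\|e_k\|/2+O(\beta)$. After $K=\lceil\log_2(1/\beta)\rceil$ steps, $\|e_K\|=O(\beta)$. Each weight has then changed by $O(\gamma+K\beta)/n^2$, which is at most $1/(2n^2)$ if $\gamma$ is small enough. So $w_K$ is as required.
\end{proof}

\begin{proposition}
\label{acyclic}
Let $\gamma$ be as in Proposition {\rm\ref{fractional}}. For every $\eta>0$, there exists $\beta>0$ such that the following holds for all sufficiently large $n$. Let $\Gamma$ be $\beta$-balanced with $\gamma$-sparse complement. For each page $i$, let $V$ be partitioned into paths, called the {\em segments} of page $i$, where single points are allowed. Suppose that $x$ is the last point of a segment of page $i$ whenever $(x,i)\in\Gamma$, and that $y$ is the first point of such a segment whenever $(i,y)\in\Gamma$. Then there is a packing with blocks contained in $\Gamma$ such that:
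\begin{enumerate}[{\rm (i)}]
\item in each page, its arcs and the segments together contain no cycle;
\item the slots of $\Gamma$ that it leaves unused form an $\eta$-sparse set.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an integer $g\geq\max\{10,9/\eta\}$, put $\beta=\min\{\gamma,1/(2Cg)\}$, and let $w$ be the weights given by Proposition \ref{fractional}. Give every segment of every page an independent, uniformly random {\em level} in $[g]$.

Each of the two arcs of a block $B\subseteq\Gamma$ leads from a segment to a segment of the same page. Call $B$ {\em rising} if both arcs increase the level by exactly one. Any packing of rising blocks satisfies (i). Put $\omega(B)=g^2w(B)$ if $B$ is rising, and $\omega(B)=0$ otherwise.

Consider the load of a slot $s\in\Gamma$ under $\omega$. If $s$ is an exit or an entry, condition on the level of the segment that it leaves or enters. In any block containing $s$, one arc increases the level by one with probability at most $1/g$. The other arc does so independently, with probability at most $(g-1)/g^2$. So the expected load of $s$ is at most
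\[
(1-1/g)(1+C\beta)\leq1-1/(2g).
\]

Next, let $z$ be an element, and let $E_z$ be the set of blocks in $\Gamma$ that involve $z$. Let $d$ be the number of slots of $\Gamma$ at $z$ of any one of the three kinds. Each block of $E_z$ contains exactly one of these $d$ slots, so $w(E_z)=(1\pm C\beta)d$. Only $O(n^2)$ blocks of $E_z$ have an arc from a segment to itself, and every other block is rising with probability $(g-1)^2/g^4$. Hence the expected value of $\omega(E_z)$ is at least
\[
(1-1/g)^2(1-C\beta)d-O(1)\geq d-\frac{5n}{2g}-O(1).
\]

Let $Z$ be one of the loads above, or one of the quantities $\omega(E_z)/n$. The level of a segment $\sigma$ affects only the blocks containing the exit at its last point or the entry at its first point. So it changes $Z$ by at most some $c_\sigma=O(g^2/n)$, where the segment conditioned on is left out. Each block involves at most four segments, so we may take $\sum c_\sigma=O(g^2)$, and then $\sum c_\sigma^2=O(g^4/n)$. By Theorem \ref{mcd} and a union bound, the levels can be chosen so that each of these $O(n^2)$ quantities is within $n^{-1/3}$ of the expected value just estimated.

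Apply Theorem \ref{nibble}, with $k=6$, $\delta=1/4$, and $D=n^2$, to the hypergraph of rising blocks. The family $\calE$ consists of the sets of rising blocks in $E_z$, for $z\in V\cup I$. The weights lie in $[1/D,1]$, the loads are at most $1$, and the blocks containing two given slots have total weight $O(g^2/n)$. The total weight is $O(n^2)$, and each member of $\calE$ has weight at least $n/2$. We obtain a packing of rising blocks with at least $d-3n/g$ blocks in $E_z$, for every $z$ and each of the three values of $d$. At most $9n/g\leq\eta n$ slots of $\Gamma$ at $z$ remain unused.
\end{proof}

\subsection{Assembling the Decomposition}

For a set $\Gamma$ of slots and a page $i$, write
\[
X_i=\{x:(x,i)\in\Gamma\},\qquad Y_i=\{y:(i,y)\in\Gamma\}.
\]
Suppose that $\Gamma$ is balanced, so that $|X_i|=|Y_i|$. Let $M_i$ be a set of arcs forming a perfect matching from $Y_i\setminus X_i$ to $X_i\setminus Y_i$. In any decomposition of $\Gamma$, extended page $i$ is then a disjoint union of cycles with point set $X_i\cup Y_i$. The main result says that one cycle is enough.

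\begin{theorem}
\label{main}
There exists $\varepsilon>0$ such that the following holds for all sufficiently large $n$. Let $\Gamma$ be a balanced set of slots with $\varepsilon$-sparse complement. For each page $i$, let $M_i$ be a perfect matching from $Y_i\setminus X_i$ to $X_i\setminus Y_i$. Then $\Gamma$ has a decomposition in which, for every $i$, page $i$ together with $M_i$ is a single cycle on $X_i\cup Y_i$.
\end{theorem}

\begin{proof}
The constants are chosen in the following order. First, $p$ is a small absolute constant, and $c,h$ are given by Theorem \ref{keevash}. Next, $\eta$ is small in terms of $p,c,h$, and $\beta$ is given by Proposition \ref{acyclic}. Finally, $\varepsilon=\min\{\eta,\beta/3\}$.

\medskip\noindent{\em Step 1: A reserve.}
Form a random set $R_0$ of slots, making independent choices for different supports. Include each edge and each page pair with probability $p$. For each point $x$ and page $i$, include $(x,i)$ alone with probability $p$, include $(i,x)$ alone with probability $p$, and otherwise include neither. By Chernoff's bound, we may fix $R_0$ so that it is $(p,o(1),h)$-typical.

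Delete from $R_0$ every slot that has the same support as some slot outside $\Gamma$, and call the result $R$. The deleted set is $\varepsilon$-sparse. So $R\subseteq\Gamma$, and $R$ is $3\varepsilon$-balanced. Moreover, if $R$ contains one of $(x,i)$ and $(i,x)$, then the other lies in $\Gamma\setminus R$.

\medskip\noindent{\em Step 2: Switches and links.}
Let $F$ be the graph formed by the supports of the slots in $R$ and of the slots outside $\Gamma$. It has maximum degree at most $4pn$. For each page $i$, list the exits and entries of $R$ at $i$ as $r_1,\ldots,r_{m_i}$, where $1\leq m_i\leq3pn$.

Regard the supports of the switch of Proposition \ref{switch} as a pattern whose only root is the target. By Proposition \ref{place}, we can place $m_i$ switches with target $i$ for every $i$. Their supports avoid $F$ and each other, and form a graph of maximum degree $O(pn)$. Denote the four distinguished points of the $t$th switch with target $i$ by $a_t,a'_t,b_t,b'_t$.

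In page $i$, we now require the following links:
\begin{enumerate}[(a)]
\item a link from $a'_t$ to $a_{t+1}$, for $1\leq t<m_i$;
\item a link from $b'_t$ to $x$, if $r_t$ is the exit $(x,i)$;
\item a link from $y$ to $b_t$, if $r_t$ is the entry $(i,y)$.
\end{enumerate}
Each link needs an exit at its first point and an entry at its last point. These slots are all distinct, lie in $\Gamma\setminus R$, and belong to no switch. The remaining supports of a link form a pattern whose roots are $i$ and the two ends.

Each page is a root of $O(pn)$ of these patterns. A point $x$ is a root of at most one of the links required in page $i$, and only if $\{x,i\}$ is a support in $R$ or in a switch. So each point is also a root of $O(pn)$ patterns. By Proposition \ref{place} again, the links can be placed with these supports avoiding $F$, the switches, and each other.

Let $\calP$ be the packing formed by these links and by state $0$ of all the switches. Its union is an $O(p)$-sparse subset of $\Gamma\setminus R$. In any page, different switches and links use disjoint sets of points and avoid the ends of the arcs of $M_i$, the only exception being the prescribed ends in (a)--(c). The links in (a)--(c) concatenate paths without closing them. Hence no extended page of $\calP$ contains a cycle.

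\medskip\noindent{\em Step 3: Most of the remaining slots.}
Let $\Gamma_1$ consist of the slots of $\Gamma\setminus R$ not used by $\calP$. It is $\beta$-balanced, and its complement is $\gamma$-sparse because $p$ is small. Apply Proposition \ref{acyclic} to $\Gamma_1$, taking as segments the components of the extended pages of $\calP$, isolated points included. Add the resulting blocks to $\calP$. The extended pages still contain no cycle, and the set $L$ of unused slots of $\Gamma_1$ is $\eta$-sparse.

\medskip\noindent{\em Step 4: The exits in $L$.}
Take the exits $(x,i)\in L$ in turn. For each, we add a block $[x,y;i,j]$ whose other five slots are unused slots of $R$. An element that has served as $y$ or $j$ at least $\sqrt\eta\,n$ times is {\em busy}, and is not chosen in these roles again. There are at most $\eta n^2$ exits to treat, so $O(\sqrt\eta\,n)$ elements are ever busy. The slots used in this step form an $O(\sqrt\eta)$-sparse set at all times.

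By typicality, at least $p^2n/2$ points $y$ have $\{x,y\},(i,y)\in R_0$. Given $y$, at least $p^3n/2$ pages $j$ have $\{i,j\},(y,j),(j,x)\in R_0$. In each case, only $O(\sqrt\eta\,n)$ candidates are busy or need a slot that is already used or lies outside $R$. So the blocks can be chosen.

\medskip\noindent{\em Step 5: Completion.}
Let $\Gamma_2$ be the set of slots of $\Gamma$ that are still unused. It is balanced, since it arises from $\Gamma$ by removing disjoint blocks. Its symmetric difference with $R_0$ is $O(\sqrt\eta)$-sparse, so it is $(p,c,h)$-typical by the choice of $\eta$. Theorem \ref{keevash} gives a decomposition of $\Gamma_2$. Together with the earlier blocks, this forms a decomposition $\calD$ of $\Gamma$.

\medskip\noindent{\em Step 6: Joining the cycles.}
We check the two conditions of Proposition \ref{join} for $\calD$. Condition (i) holds because of the links in (a).

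For (ii), note that every cycle of extended page $i$ contains an arc added in Step 4 or Step 5. Each arc added in Step 4 uses an exit or an entry of $R$. So does each arc added in Step 5, because all exits of $\Gamma_2$ lie in $R$. Hence the cycle uses some slot $r_t$ of page $i$. If $r_t=(x,i)$, the cycle reaches $x$ along the path from $b_t$ to $b'_t$ and the link in (b). If $r_t=(i,y)$, the cycle continues from $y$ along the link in (c). In both cases it contains $b_t$.

Proposition \ref{join} now gives the required decomposition.
\end{proof}

\begin{corollary}
\label{hering}
There exists a Hering configuration of type $n-1$ and order $n$, for all sufficiently large $n$. In particular, $K_n$ has an ODC by cycles of length $n-1$, for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Fix a bijection $s:I\to V$, and let $\Gamma$ consist of all slots except $(s(i),i)$ and $(i,s(i))$, for $i\in I$. Every element lies in $n-1$ slots of $\Gamma$ of each of its three kinds, and $X_i=Y_i=V\setminus\{s(i)\}$. Apply Theorem \ref{main} with $M_i=\emptyset$. The decomposition uses every edge and every page pair, so it is an orthogonal directed cover.
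\end{proof}

\section{Application to Covers by Paths}

\subsection{Hamiltonian Paths}

Theorem \ref{main} yields covers by hamiltonian paths, and it allows their ends to be prescribed.

\begin{theorem}
\label{paths}
Let $n$ be sufficiently large, and let $s,t:I\to V$ be bijections with $s(i)\neq t(i)$ for all $i$. Then there exists an orthogonal directed cover in which every page $i$ is a hamiltonian path from $s(i)$ to $t(i)$. In particular, $K_n$ has an ODC by hamiltonian paths, for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $\Gamma$ consist of all slots except the exits $(t(i),i)$ and the entries $(i,s(i))$, for $i\in I$. This set is balanced, with $Y_i\setminus X_i=\{t(i)\}$ and $X_i\setminus Y_i=\{s(i)\}$. Apply Theorem \ref{main} with $M_i=\{t(i)\to s(i)\}$. Each extended page is a hamiltonian cycle, and removing the arc of $M_i$ leaves the required path.
\end{proof}

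\subsection{Graphs with a Long Bare Path}

A path in a graph $G$ is {\em bare} if its interior vertices have degree two in $G$. A graph is {\em $2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbors. Trees and graphs of maximum degree two are $2$-degenerate.

\begin{theorem}
\label{bare}
There exists $\delta>0$ such that the following holds for all sufficiently large $n$. Let $G$ be a $2$-degenerate graph with $n$ vertices and $n-1$ edges that contains a bare path of length at least $(1-\delta)n$. Then $K_n$ has an ODC by $G$.
\end{theorem}

\begin{proof}
Let the bare path have ends $u$ and $v$, and let $G_0$ be obtained from $G$ by deleting its interior vertices. If $G_0$ has $k$ vertices, then it has $k-2$ edges, and $k\leq\delta n+1$. Index both points and pages by $\bbZ_n$.

Identify the vertices of $G_0$ with distinct points so that the $2(k-2)$ differences $\pm(a-b)$, for $\{a,b\}\in E(G_0)$, are distinct. This can be done greedily in a $2$-degenerate order, since each step excludes $O(k)$ points. Next, choose $s_e\in\bbZ_n$ for each $e\in E(G_0)$ so that the $2(k-2)$ values $\pm s_e$ are distinct, and so that the pairs $e^*=e-s_e$ are disjoint from each other and from $V(G_0)$. Again, each step excludes $O(k)$ values.

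Put the edges $e+i$ and $e^*+i$ in page $i$, for all $e\in E(G_0)$ and $i\in\bbZ_n$. Each edge $e+i$ then lies in exactly two pages, namely $i$ and $i+s_e$. Different edges $e+i$ lie in different pairs of pages.

Write $e^*=\{x_e,y_e\}$. Form $\Gamma$ from the set of all slots by deleting the following, for all $e$ and $i$:
\begin{enumerate}[(i)]
\item the edge $e+i$ and the page pair $\{i,i+s_e\}$;
\item the exits $(a+i,i)$ for $a\in V(G_0)\setminus\{u\}$, and the exit $(x_e+i,i)$;
\item the entries $(i,a+i)$ for $a\in V(G_0)\setminus\{v\}$, and the entry $(i,y_e+i)$.
\end{enumerate}
Every element lies in exactly $n-2k+3$ slots of $\Gamma$ of each of its three kinds. So $\Gamma$ is balanced, and its complement is $\varepsilon$-sparse if $\delta$ is small. Apply Theorem \ref{main}, with $M_i$ consisting of the arc $v+i\to u+i$ and the arcs $x_e+i\to y_e+i$.

Removing the arc $v+i\to u+i$ from extended page $i$ leaves a path from $u+i$ to $v+i$. This path contains all the edges $e^*+i$, and its interior points are exactly those outside $V(G_0)+i$. Together with $G_0+i$, it forms a copy of $G$. Every edge and every page pair is accounted for exactly once, either in (i) or in a block of the decomposition. Hence these $n$ copies form an ODC.
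\end{proof}

\section{Conclusion}

A switch of bounded size joins two cycles in one page of an orthogonal cover without disturbing the cycle structure of the other pages. By forcing every cycle through a switch, Hering configurations of type $n-1$ and ODCs by hamiltonian paths have been obtained for all sufficiently large $n$. Finitely many orders remain undecided in each problem. The conjecture of Gronau, Mullin, and Rosa is confirmed here only for large trees that consist mostly of one bare path.

\begin{thebibliography}{99}

\bibitem{AHR}
B.~Alspach, K.~Heinrich, and M.~Rosenfeld, \emph{Edge partitions of the complete symmetric directed graph and related designs}, Israel J. Math. \textbf{40} (1981), 118--128.

\bibitem{BCH}
R.~K. Brayton, D.~Coppersmith, and A.~J. Hoffman, \emph{Self-orthogonal Latin squares of all orders $n\neq2,3,6$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 116--118.

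\bibitem{CLTZ}
Y.~M. Chee, S.~Ling, Y.~Tan, and X.~Zhang, \emph{Universal cycles for minimum coverings of pairs by triples, with application to $2$-radius sequences}, Math. Comp. \textbf{81} (2012), 585--603.

\bibitem{EGJ}
S.~Ehard, S.~Glock, and F.~Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. \textbf{29} (2020), 868--885.

\bibitem{FL}
L.~Fan and Y.~Lu, \emph{The hypergraph Oberwolfach problem and the wreath conjecture}, arXiv:2612.36882 (2026).

\bibitem{FFJ}
A.~Ferber, J.~Fox, and V.~Jain, \emph{Towards the linear arboricity conjecture}, J. Combin. Theory Ser. B \textbf{142} (2020), 56--79.

\bibitem{GKLO}
S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406.

\bibitem{GGM}
A.~Granville, H.-D. O.~F. Gronau, and R.~C. Mullin, \emph{On a problem of Hering concerning orthogonal covers of $K_n$}, J. Combin. Theory Ser. A \textbf{72} (1995), 345--350.

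\bibitem{Survey}
H.-D. O.~F. Gronau, M.~Gr\"uttm\"uller, S.~Hartmann, U.~Leck, and V.~Leck, \emph{On orthogonal double covers of graphs}, Des. Codes Cryptogr. \textbf{27} (2002), 49--91.

\bibitem{GMR}
H.-D. O.~F. Gronau, R.~C. Mullin, and A.~Rosa, \emph{Orthogonal double covers of complete graphs by trees}, Graphs Combin. \textbf{13} (1997), 251--262.

\bibitem{HLL}
S.~Hartmann, U.~Leck, and V.~Leck, \emph{More orthogonal double covers of complete graphs by Hamiltonian paths}, Discrete Math. \textbf{308} (2008), 2502--2508.

\bibitem{HeN}
K.~Heinrich and G.~Nonay, \emph{Path and cycle decompositions of complete multigraphs}, Ann. Discrete Math. \textbf{27} (1985), 275--286.

\bibitem{HR}
F.~Hering and M.~Rosenfeld, \emph{Problem number 38}, Unsolved Problems: Summer Research Workshop in Algebraic Combinatorics (K.~Heinrich, ed.), Simon Fraser University, 1979.

\bibitem{HoN}
J.~D. Horton and G.~M. Nonay, \emph{Self-orthogonal Hamilton path decompositions}, Discrete Math. \textbf{97} (1991), 251--264.

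\bibitem{JKS}
F.~Joos, M.~K\"uhn, and B.~Sch\"ulke, \emph{Decomposing hypergraphs into cycle factors}, arXiv:2104.06333 (2021).

\bibitem{Keevash}
P.~Keevash, \emph{The existence of designs II}, arXiv:1802.05900 (2018).

\bibitem{KS}
P.~Keevash and K.~Staden, \emph{The generalised Oberwolfach problem}, J. Combin. Theory Ser. B \textbf{152} (2022), 281--318.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments}, Adv. Math. \textbf{237} (2013), 62--146.

\bibitem{LPS}
R.~Lang, S.~Piga, and N.~Sanhueza-Matamala, \emph{Hypergraph Hamilton decompositions}, arXiv:2612.39394 (2026).

\bibitem{Leck}
U.~Leck, \emph{A class of $2$-colorable orthogonal double covers of complete graphs by hamiltonian paths}, Graphs Combin. \textbf{18} (2002), 155--167.

\bibitem{McD}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, London Math. Soc. Lecture Note Ser., vol. 141, Cambridge Univ. Press, 1989, pp.~148--188.

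\bibitem{MPS}
R.~Montgomery, A.~Pokrovskiy, and B.~Sudakov, \emph{Embedding rainbow trees with applications to graph labelling and decomposition}, J. Eur. Math. Soc. \textbf{22} (2020), 3101--3132.

\bibitem{MP}
A.~M\"uyesser and A.~Pokrovskiy, \emph{On the Graham--Sloane harmonious labelling conjecture}, preprint (2025).

\end{thebibliography}

\end{document}
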